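\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mbox{\textsc{opt}}}
\newcommand{\SENT}{\mbox{\textsc{sent}}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nearly tight results for switch scheduling with setup delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of sending splittable messages through a switch
that connects senders to receivers along a matching and needs one unit
of time to set up each matching. For minimizing the total time, the best
known asymptotic approximation ratio was 2. We give a polynomial-time
algorithm of cost $\OPT+O(\OPT^{2/3}\log^{1/3}\OPT)$, and we show that
cost $\OPT+o(\OPT^{2/3})$ cannot be guaranteed unless P=NP. Thus the best
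asymptotic ratio is 1, and the best exponent in the error term is $2/3$.
For maximizing the amount sent within time $T$, the best known ratio was
$1-1/e-\eps$. We achieve $1-O((\log T/T)^{1/3})$, and also
$4\sqrt2-5>0.656$ for every $T$.
\end{abstract}

\section{Introduction}

In a circuit switch, each sender is connected to at most one receiver at
a time, and vice versa. The connections can be changed, but all traffic
stops while this is done. If they are changed often, much time is lost on
setups. If they are changed rarely, ports with short messages stand idle
while others finish long ones. This conflict was studied early on for
communication satellites~\cite{GW85}, and it has returned with the optical
switches of data centers~\cite{BAV16,LQKL26}.

The standard model is called \emph{preemptive bipartite scheduling}. The
input is a bipartite multigraph $(V,E)$ with rational edge \emph{sizes}
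$w_e>0$, and a setup delay $\delta>0$. We choose the unit of time so that
$\delta=1$. A \emph{schedule} is a list of \emph{rounds}. Round $i$ has a
matching $M_i$ and a \emph{length} $\alpha_i>0$, and the \emph{cost} of
the schedule is $\sum_i(1+\alpha_i)$. Edge $e$ \emph{receives} time
$A_e=\sum_{i:e\in M_i}\alpha_i$ and \emph{sends} the amount
$\min(w_e,A_e)$. The schedule is \emph{complete} if $A_e\geq w_e$ for all
$e$. In the \emph{makespan problem} we look for a complete schedule of
minimum cost, and we denote this cost by $\OPT$.

The \emph{load} of a vertex is the total size of its edges. Let $\Delta$
be the maximum degree and $W$ the maximum load. A complete schedule has at
least $\Delta$ rounds and total length at least $W$, so
\begin{equation}
\label{eq:lb}
\OPT\geq\Delta+W.
\end{equation}
The \emph{absolute approximation ratio} of an algorithm is the supremum
over all inputs of its cost divided by $\OPT$. Its \emph{asymptotic
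approximation ratio} is the limit of the same supremum over inputs with
$\OPT\geq n$, as $n\to\infty$.

The makespan problem is polynomially solvable without
delays~\cite{Inukai79}. With delays, Crescenzi, Deng and
Papadimitriou~\cite{CDP01} showed that an absolute ratio below $7/6$ is
impossible unless P=NP. A ratio of 2 has been known since the
1980s~\cite{CH88,CDP01}. Afrati et al.~\cite{AABM05} obtained $2-1/(d+1)$
for inputs with integer sizes and an integer delay $d$, which tends to 2 as
$d$ grows. Cohen et al.~\cite{CJPW06} gave an $8/3$-approximation for a
variant that limits the number of edges per round. Birmpilis and
Aslanidis~\cite{BA17} observed much better ratios in experiments and raised
the question of proving a ratio below 2. We know of no published guarantee
that is bounded away from 2 on general inputs, even for the asymptotic
ratio.

A related problem is the \emph{throughput problem}, introduced by Bojja
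Venkatakrishnan, Alizadeh and Viswanath~\cite{BAV16}. Here we are also
given a number $T$, and we look for a schedule of cost at most $T$ that
sends as much as possible. We denote the maximum amount by $\SENT(T)$.
Schwartz, Singh and Yazdanbod~\cite{SSY19} showed that the greedy algorithm
of~\cite{BAV16} sends at least $(1-2/T)(1-1/e)\SENT(T)$, and they gave a
$(1-1/e-\eps)$-approximation for all $T$. Both papers treat the problem as
submodular maximization, where $1-1/e\approx0.632$ is the best possible
ratio in general.

Our starting point is the work of Epstein and van Stee~\cite{ES06} on bin
packing with splittable items and a bounded number of parts per bin, which
builds on Chung et al.~\cite{CGMV06}. Their central idea is to account
separately for the \emph{number} of parts and for their \emph{size}. If
both bounds are tight, then items cannot be split and bins must be full,
and this gives their hardness proof. NEXT FIT fills bins exactly at the
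price of additional parts, and they analyze it and a second algorithm by
combining the two bounds, using weights that are adjusted to an optimal
solution. The two terms of (\ref{eq:lb}) are bounds of the same two kinds,
and we carry each of these arguments over to switches.

\paragraph{Our results}
We begin by showing that an additive error of $o(\OPT^{2/3})$ is impossible
for the makespan problem unless P=NP (Theorem~\ref{th:hard}). Next, we show
that a simple algorithm for the throughput problem has ratio
$4\sqrt2-5>1-1/e$ (Theorem~\ref{th:equal}).

Our main algorithm has additive error $O(\OPT^{2/3}\log^{1/3}\OPT)$ for the
makespan problem (Theorem~\ref{th:main}). In particular, its cost is at
most $(1+\eps)\OPT+O(\eps^{-2}\log(1/\eps))$ for all $0<\eps\leq1/2$, so
the problem has an asymptotic fully polynomial approximation scheme. This
settles the asymptotic ratio, and it determines the additive error up to a
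factor of $O(\log^{1/3}\OPT)$. The same algorithm has ratio
$1-O((\log T/T)^{1/3})$ for the throughput problem. All our algorithms are
deterministic, and logarithms are to base 2.

\section{Hardness of additive approximation}

\begin{theorem}
\label{th:hard}
There is a constant $c>0$ and an infinite set of positive integers $T$ such
that, for each fixed $T$ in this set, it is NP-hard to distinguish inputs
with $\OPT=T$ from inputs with $\OPT>T+cT^{2/3}$. This holds for simple
graphs with integer sizes. Hence no polynomial-time algorithm has cost
$\OPT+o(\OPT^{2/3})$ unless P=NP.
\end{theorem}

We reduce from a gap version of the timetable problem of Even, Itai and
Shamir~\cite{EIS76}. A \emph{timetable instance} with $k$ colors is a
simple bipartite graph in which each node $p$ has a list
$S_p\subseteq\{1,\dots,k\}$. A \emph{partial coloring} gives some of the
edges $pp'$ a color from $S_p\cap S_{p'}$, such that no color occurs twice
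at a node. We need a gap that grows linearly with the number of colors.

\begin{lemma}
\label{lem:table}
There is a constant $\beta>0$ such that the following holds for every fixed
positive multiple $k$ of $112$. Given a timetable instance with $k$ colors
and $N$ nodes, it is NP-hard to distinguish the case where all edges can be
colored from the case where every partial coloring omits at least
$\beta kN$ edges.
\end{lemma}
\begin{proof}
Consider CNF formulas in which each clause has exactly three distinct
variables and each variable occurs in exactly five clauses.
Feige~\cite{Feige98} showed that for some $\gamma>0$, it is NP-hard to
distinguish satisfiable formulas of this kind from those in which every
assignment violates at least a fraction $\gamma$ of the clauses. Take such
a formula, with $M$ clauses and $3M/5$ variables.

We first build an instance $H$ with 112 colors. A variable shares clauses
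with at most ten others, so we can greedily divide the variables into 11
classes such that the variables of any clause are in different classes.
Each class gets ten colors, and there are two further \emph{spare} colors.

Let $x$ be a variable whose class has the colors $b_0,\dots,b_9$, with
indices modulo 10. We create a cycle $x_0,\dots,x_9$. The list of $x_i$
consists of $b_{i-1},b_i,b_{i+1}$, together with the spare colors if $i$ is
even. We also create a node for each clause, and we join the five even
nodes $x_i$ to the five clauses of $x$, one to each. The \emph{literal
color} of such an edge is $b_{i+1}$ if the occurrence is positive and
$b_{i-1}$ if it is negative. The list of a clause consists of its three
literal colors and the spare colors. The graph $H$ has $7M$ nodes. It is
bipartite, with the even cycle nodes forming one side.

The edge $x_ix_{i+1}$ can only get color $b_i$ or $b_{i+1}$. If it gets
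$b_{i+1}$, the next edge must get $b_{i+2}$, and so on. Thus a cycle has
two full colorings. In the first, which we read as true, each $x_ix_{i+1}$
has color $b_i$. Then $b_{i+1}$ is free at $x_i$ and $b_{i-1}$ is not. In
the second, which we read as false, $b_{i-1}$ is free at $x_i$ and
$b_{i+1}$ is not. An edge at a clause can only get its literal color or one
of the two spare colors. So, given full colorings of its three cycles, all
three edges of a clause can be colored exactly when the clause is
satisfied. It follows that $H$ can be fully colored if the formula is
satisfiable. Conversely, a partial coloring yields an assignment that
satisfies every clause whose edges and cycles are fully colored. An omitted
edge affects at most five clauses. Hence in the negative case, at least
$\gamma M/5$ edges are omitted.

Now let $k=112m$ and $J=\{1,\dots,m\}$. We use a product that is modeled on
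the well-known partition of the hypercube into induced matchings. For each
node $p$ of $H$ and each $X\subseteq J$, there is a node $(p,X)$ with list
$S_p\times X$. For each $X\subseteq J$ and $j\in X$, let
$Y=(J\setminus X)\cup\{j\}$, and insert a copy of $H$ whose left nodes are
the $(p,X)$ and whose right nodes are the $(p',Y)$. There are $N=7M2^m$
nodes, which is linear in $M$ for fixed $k$, and $m2^{m-1}$ edge-disjoint
copies.

Since $X\cap Y=\{j\}$, the colors allowed for an edge of this copy are
$(S_p\cap S_{p'})\times\{j\}$. Each node lies in at most one copy for each
$j$, so a full coloring of $H$ gives a full coloring of the product. In the
negative case, a partial coloring of the product induces a partial coloring
of $H$ on each copy. It therefore omits at least
$m2^{m-1}\gamma M/5=\gamma kN/7840$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Take an instance from Lemma~\ref{lem:table} and define
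\[
a_t=k+t\quad(t=1,\dots,k),\qquad A=k\sum_{t=1}^k a_t,\qquad
T=k^2+A=\tfrac32(k^3+k^2).
\]
We make $k$ disjoint copies of the timetable graph. Their edges are called
\emph{links} and have size $k$. Denote the node $p$ in copy $i$ by $p_i$.
For each $p_i$ we add a vertex $\bar p_i$ on the opposite side, and for
each $p$ we add one \emph{hub} $h_p$ on the side of $p$. We then add the
following edges.
\begin{itemize}
\item A \emph{padding edge} $p_i\bar p_i$ of size $A-\sum_{t\in S_p}a_t$,
for each $p$ and $i$.
\item A \emph{marker} of size $a_t$ between $\bar p_i$ and a hub, for each
$p$, $i$ and $t\in S_p$. For now, this hub is $h_p$.
\item For each $p$ and $t\notin S_p$, a set of $k$ edges of size $a_t$ from
$h_p$ to new leaves.
\end{itemize}
Each hub has $k$ edges of each size $a_t$, so it has degree $k^2$ and load
$A$. By (\ref{eq:lb}), $\OPT\geq T$. The markers include parallel edges,
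which we remove at the end of the proof.

Suppose that the timetable instance has a full coloring. For each color $t$
and copy $i$, we use one round of length $a_t$. It contains the links of
color $t$ in copy $i$ and the markers of size $a_t$ in copy $i$. At each
hub $h_p$ with $t\notin S_p$, it contains the $i$th leaf edge of size
$a_t$. Finally, it contains all padding edges except for the edges
$p_i\bar p_i$ with $t\in S_p$. These edges form a matching, and every edge
receives at least its size. So $\OPT=T$.

Conversely, let $\eta=\beta/6$ and suppose that some complete schedule has
cost at most $T+\eta k^2$. It has at least $k^2$ rounds and total length at
least $A$. Therefore it has at most $k^2+\eta k^2$ rounds and total length
at most $A+\eta k^2$.

We say that a round has color $t$ if its length is in $[a_t,a_t+1)$. A
marker of size $a_t$ is \emph{exact} if it occurs in only one round, and
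this round has color $t$. The $k^2$ edges of a hub use disjoint sets of
rounds. By the bound on the number of rounds, at most $\eta k^2$ of them
occur more than once. By the bound on the total length, at most $\eta k^2$
of them receive at least one unit more than their size. So each hub has at
most $2\eta k^2$ inexact markers. There are $N$ hubs and $k$ copies, so
some copy $i$ has at most $2\eta kN$ inexact markers. Fix this copy, and
let $g_p$ be the number of inexact markers at $\bar p_i$.

Call a round \emph{marked} for $p$ if it contains an exact marker at
$\bar p_i$. These rounds have distinct colors from $S_p$, they do not
contain $p_i\bar p_i$, and their total length is at least
$\sum_{t\in S_p}a_t-2kg_p$. All rounds without $p_i\bar p_i$ together have
length at most $\sum_{t\in S_p}a_t+\eta k^2$. A round with a link at $p_i$
cannot contain $p_i\bar p_i$. Hence the rounds that contain a link at $p_i$
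and are not marked for $p$ have total length at most $\eta k^2+2kg_p$.

If a link of copy $i$ occurs in a round that is marked for both of its
ends, we give it the color of one such round. This is a partial coloring,
because a node has at most one marked round of each color and rounds are
matchings. Each omitted link receives time at least $k$, and each of its
rounds is unmarked for one of its ends. So the number of omitted links is
at most
\[
\frac1k\sum_p(\eta k^2+2kg_p)\leq5\eta kN<\beta kN.
\]
In the negative case of Lemma~\ref{lem:table} we thus have
$\OPT>T+\eta k^2$. Since $T\leq2k^3$, we can take $c=\eta/2$.

To obtain a simple graph, take $k$ disjoint replicas of the whole input,
numbered modulo $k$. Reattach each marker of size $a_t$ in replica $r$ to
the corresponding hub of replica $r+t$. There are now no parallel edges,
and each hub $h_p$ still has one marker for each $i$ and each $t\in S_p$.
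The rounds described above, run in all replicas at once, are still
matchings. In the converse direction there are $kN$ hubs and $k^2$ copies,
so again some copy has at most $2\eta kN$ inexact markers. The rest of the
argument is unchanged.
\end{proof}

\section{The EQUAL ROUNDS algorithm}

Our algorithms use two classical facts. The first is K\H{o}nig's theorem:
the edges of a bipartite multigraph of maximum degree $D$ can be
partitioned into $D$ matchings in polynomial time. The second is the
Birkhoff--von Neumann decomposition (see~\cite{Inukai79}), in the following
form.

\begin{lemma}
\label{lem:bvn}
There is a complete schedule of total length $W$ with at most $4|E|$
rounds. Given $T$, we can find in polynomial time a schedule of total
length at most $T$ with at most $4|E|$ rounds that sends at least
$\SENT(T)$.
\end{lemma}
\begin{proof}
Remove isolated vertices and add a mirror image of the graph, with the
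sides exchanged. Join each vertex to its image by an edge that raises both
loads to $W$. There are at most $4|E|$ edges. As long as the common load is
positive, the edges of positive size contain a perfect matching by Hall's
theorem. Run this matching until one of its edges is exhausted, and repeat.
This proves the first claim. For the second, use linear programming to
maximize $\sum_ez_e$ subject to $0\leq z_e\leq w_e$ and all loads being at
most $T$, and apply the construction to the sizes $z_e$.
\end{proof}

We now define EQUAL ROUNDS for the throughput problem. If $T\geq12|E|$, it
takes the schedule from Lemma~\ref{lem:bvn} and multiplies all lengths by
$2/3$. The result costs at most $T$ and sends at least $\frac23\SENT(T)$.

Otherwise, for each positive integer $k<T$, it computes the best schedule
with $k$ rounds of length $L=T/k-1$, and it returns the best of these. To
do so, it cuts each edge into parts of size $L$ and at most one smaller
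part. An edge that occurs in $j$ rounds sends the total size of its $j$
largest parts, so at most $k$ parts per edge matter. By K\H{o}nig's
theorem, we need a set of parts of maximum total size with at most $k$
parts at each vertex. This is a minimum cost flow problem.

\begin{theorem}
\label{th:equal}
EQUAL ROUNDS sends at least $(4\sqrt2-5)\,\SENT(T)$.
\end{theorem}
\begin{proof}
Let $\sigma=(\sqrt2-1)^2$ and $\rho=1-2\sigma=4\sqrt2-5$. Since $\rho<2/3$,
we may assume $T<12|E|$. Suppose that an optimal schedule has $k\geq1$
rounds and sends $z_e$ on edge $e$. We replace each size by $z_e$ and
delete the edges with $z_e=0$. This can only decrease the amount that $k$
rounds of length $L=T/k-1$ are able to send. We measure sizes in units of
$L$. Then every vertex has degree at most $k$ and load at most $k$.

The linear program for selecting parts is integral, since the graph is
bipartite. By duality, there are numbers $y_v\geq0$ such that its value is
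\[
k\sum_vy_v+\sum_{e=uv}\ \sum_{\text{parts $p$ of $e$}}
(\mathrm{size}(p)-y_u-y_v)^+ ,
\]
where $x^+=\max(x,0)$. Let $c_v=\min(y_v,\sigma)$. We multiply the degree
bound at $v$ by $c_v$ and the load bound by $y_v-c_v$, and add them. This
gives $ky_v\geq\sum_{e\ni v}(c_v+(y_v-c_v)z_e)$. For $e=uv$, write
$s=y_u+y_v$ and $c=c_u+c_v$, and define the \emph{adjusted weight} of $e$
as
\[
c+(s-c)z_e+\sum_{\text{parts $p$ of $e$}}(\mathrm{size}(p)-s)^+ .
\]
The algorithm sends at least the total adjusted weight, so it suffices to
show that this expression is at least $\rho z_e$.

Each part of size 1 contributes $s-c+(1-s)^+\geq1-2\sigma=\rho$. Let $r$ be
the fractional part of $z_e$. It remains to show that
\[
c+(s-c)r+(r-s)^+\geq\rho r\qquad(0\leq r\leq1).
\]
This is clear for $r=0$ and $r=1$. By piecewise linearity, we only need to
check $r=s<1$, where the left side is $c(1-s)+s^2$. If $s\leq\sigma$, then
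$c=s$ and this equals $s$. Otherwise $c\geq\sigma$, and
$\sigma(1-s)+s^2-\rho s=(s-\sqrt2+1)^2\geq0$.
\end{proof}

\section{The structure of a near-optimal fractional schedule}
\label{sec:structure}

Let $q=2^h$ for an integer $h\geq1$. In this section we show that, at a
small loss, we can work fractionally with few different lengths and with
edges of size less than $2q$.

The \emph{standard lengths} are the multiples of $1/q$ in $(0,1]$ and the
multiples of $2^j/q$ in $(2^j,2^{j+1}]$ for $j=0,\dots,h-1$. There are
$q(h+1)$ of them, and the letter $a$ ranges over them from now on. If
$\alpha\in(0,q]$ is rounded up to the nearest standard length $a$, then
$1+a\leq(1+1/q)(1+\alpha)$. Moreover,
\begin{equation}
\label{eq:sum}
\sum_a\Bigl(1+\frac1a\Bigr)\leq q(h+1)+\sum_{j=1}^q\frac qj+qh\leq3q(h+1).
\end{equation}

An edge of size less than $q$ is a \emph{small item}. Every other edge $e$
is replaced by $\lfloor w_e/q\rfloor$ parallel \emph{large items} of equal
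size and total size $w_e$. Their size is in $[q,2q)$.

\begin{definition}
A \emph{pattern} for an item $f$ of size $z$ is a possibly empty list $P$
of standard lengths in which every proper prefix has sum less than $z$. Let
$P_a$ be the number of entries equal to $a$, and let
$\val_f(P)=\min(z,\sum_aaP_a)$.
\end{definition}

The sum of a pattern is less than $3q$. Any list of standard lengths
becomes a pattern of the same value if we cut it off as soon as its sum
reaches $z$. We use the following configuration program in the style of
Gilmore and Gomory~\cite{GG61}. Its variables are $x_{f,P}\geq0$ and
$n_a\geq0$, where $n_a$ stands for the number of rounds of length $a$.
\begin{align}
\text{maximize}\quad&\sum_{f,P}\val_f(P)\,x_{f,P}\notag\\
\text{subject to}\quad&\sum_Px_{f,P}=1&&\text{for all items }f,
\label{eq:item}\\
&\sum_{f\ni v}\sum_PaP_a\,x_{f,P}\leq a\,n_a&&\text{for all }v,a,
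\label{eq:row}\\
&\sum_a(1+a)n_a\leq T+4T/q.\label{eq:budget}
\end{align}

The difficulty is that the boundaries between large items are chosen
without knowing the optimal schedule. Each boundary may fall inside a
round, and we cannot afford to waste the rest of that round. NEXT FIT lets
us pay for a boundary with one additional setup instead.

For $0<\alpha\leq q$, consider the following experiment. With probability
$\alpha/q$ we break a round of length $\alpha$ into two parts at a
uniformly random point, and otherwise we leave it as one part. Let
$\nu_a(\alpha)$ be the expected number of parts whose length rounds up to
$a$. The expected number of parts is $1+\alpha/q$, so
\begin{equation}
\label{eq:nu}
\sum_a(1+a)\nu_a(\alpha)\leq(1+1/q)(1+\alpha+\alpha/q).
\end{equation}

\begin{lemma}
\label{lem:nf}
Let $0<\alpha\leq q\leq z$. An item of size $z$ can be split randomly into
parts of size at most $\alpha$ such that, for every $a$, the expected
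number of parts that round up to $a$ is $(z/\alpha)\,\nu_a(\alpha)$.
\end{lemma}
\begin{proof}
Pack the item by NEXT FIT into bins of size $\alpha$, starting with a bin
whose free space $U$ is uniform in $(0,\alpha)$. This gives a first part of
size $U$, some \emph{full} parts of size $\alpha$, and a last part of size
$(z-U)\bmod\alpha$. The last part is also uniform in $(0,\alpha)$. The
first and last parts have expected total size $\alpha$, so the expected
number of full parts is $z/\alpha-1$.

Now break each full part at a uniformly random point with probability
$(z/q-1)/(z/\alpha-1)\in[0,1]$. (If $z=\alpha$, then $z=q$ and there are no
full parts.) In expectation we are left with $z/\alpha-z/q$ full parts and
$2z/q$ uniformly distributed parts. In the experiment that defines
$\nu_a(\alpha)$, these numbers are $1-\alpha/q$ and $2\alpha/q$. Both have
been multiplied by $z/\alpha$.
\end{proof}

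\begin{lemma}
\label{lem:lp}
The value of the linear program is at least $\SENT(T)$.
\end{lemma}
\begin{proof}
Take a schedule of cost at most $T$ that sends $\SENT(T)$. Divide each
round of length $\alpha$ into $\lceil\alpha/q\rceil$ equal rounds. This
adds at most $T/q$ to the cost, and the new lengths $\alpha_i$ are at most
$q$. Let $n_a=\sum_i\nu_a(\alpha_i)$. By (\ref{eq:nu}) and $q\geq2$,
\[
\sum_a(1+a)n_a\leq(1+1/q)(T+2T/q)\leq T+4T/q.
\]

For each item $f$ we now define a random list of parts. We round its
entries up to standard lengths, cut it off to get a pattern, and let
$x_{f,P}$ be the probability of obtaining $P$. Then (\ref{eq:item}) holds.

If $e$ is a small item, we perform the experiment on each round that
contains $e$ and take all resulting parts. The value is at least
$\min(w_e,A_e)$. The expected number of entries $a$ that come from round
$i$ is at most $\nu_a(\alpha_i)$.

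If $e$ was replaced by large items, let $B_e=\max(w_e,A_e)$. Each of these
items selects at most one round, where a round $i$ that contains $e$ is
selected with probability $\alpha_i/B_e$. If no round is selected, the list
is empty. Otherwise the item is split by Lemma~\ref{lem:nf} with
$\alpha=\alpha_i$, and its value equals its size. The expected total value
of these items is $w_eA_e/B_e=\min(w_e,A_e)$. Since their sizes add up to
$w_e$, their expected total number of entries $a$ from round $i$ is at most
\[
\frac{\alpha_i}{B_e}\cdot\frac{w_e}{\alpha_i}\cdot\nu_a(\alpha_i)
\leq\nu_a(\alpha_i).
\]

Each round contains at most one edge at a given vertex. Summing over the
rounds therefore gives (\ref{eq:row}). The objective value is at least
$\sum_e\min(w_e,A_e)=\SENT(T)$.
\end{proof}

\section{An asymptotic approximation scheme}

The algorithm is given in Figure~\ref{fig:alg}. It receives a bound
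$T\geq2$, which it may exceed slightly. We first analyze it in this form,
and afterwards apply it to our two problems.

\begin{figure}[hbt]
\begin{center}
\fbox{
\begin{minipage}{0.94\textwidth}
\begin{enumerate}
\item If $T\geq|E|^2$, return the schedule for $T$ from
Lemma~\ref{lem:bvn} and halt.
\item Replace each size $w_e$ by $\min(w_e,T)$. Let $q\geq2$ be the
smallest power of two that is at least $(T/\log T)^{1/3}$. Create the small
and large items.
\item Solve the linear program of Section~\ref{sec:structure}.
\item Choose one pattern for each item using Lemma~\ref{lem:round}.
\item For each standard length $a$, form the multigraph with $P_a$ copies
of each item, where $P$ is the pattern of the item. Partition it into as
few matchings as possible, and run each of them as a round of length $a$.
\end{enumerate}
\end{minipage}
}
\end{center}
\caption{The algorithm for a given bound $T$}
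\label{fig:alg}
\end{figure}

\begin{theorem}
\label{th:main}
Each of the following can be found in polynomial time.
\begin{enumerate}
\item[(a)] Given $T\geq2$, a schedule of cost at most
$T+O(T^{2/3}\log^{1/3}T)$ that sends at least $\SENT(T)$.
\item[(b)] A complete schedule of cost at most
$\OPT+O(\OPT^{2/3}\log^{1/3}(2\,\OPT))$.
\item[(c)] Given $T\geq2$, a schedule of cost at most $T$ that sends at
least $(1-O((\log T/T)^{1/3}))\,\SENT(T)$.
\end{enumerate}
The hidden constants do not depend on the graph.
\end{theorem}

\subsection{Choosing the patterns}

Step 2 does not change $\SENT(T)$. After it, $T$, $q$ and the number of
items are polynomial in $|E|$. To solve the linear program, we use an arc
flow formulation as in~\cite{VdC99}. For an item of size $z$, create a node
for each multiple $t$ of $1/q$ in $[0,3q)$. If $t<z$, there is an arc from
$t$ to $t+a$ for every standard length $a$. Every node $t$ also has an arc
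of profit $\min(t,z)$ to a sink. The paths from 0 to the sink are exactly
the patterns. We replace the variables of the item by a unit flow in this
acyclic network. The objective and (\ref{eq:row}) are linear in the arc
flows, so we get an equivalent program of polynomial size. Decomposing its
flows into paths gives an optimal solution with polynomially many nonzero
variables.

We round this solution by the method of Beck and Fiala~\cite{BF81}.

\begin{lemma}
\label{lem:round}
Given this solution $(x,n)$, we can choose one pattern per item in
polynomial time such that the total value is at least that of $x$, and for
all $v$ and $a$, the patterns of the items at $v$ have at most $n_a+12q/a$
entries equal to $a$.
\end{lemma}
\begin{proof}
Call a variable $x_{f,P}$ \emph{floating} if $0<x_{f,P}<1$. Only floating
variables will be changed. Call a constraint (\ref{eq:row}) \emph{heavy} if
its coefficients on the floating variables add up to more than $12q$.

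Suppose that there are $F>0$ floating variables. An item has two ends and a
pattern has sum less than $3q$, so the coefficients of one variable in all
constraints (\ref{eq:row}) add up to less than $6q$. Thus fewer than $F/2$
constraints are heavy. By (\ref{eq:item}), an item with a floating variable
has at least two of them, so there are at most $F/2$ such items. Hence
there is a nonzero direction in the floating variables that preserves all
equations (\ref{eq:item}) and the left sides of all heavy constraints. We
choose its sign so that the objective does not decrease, and we follow it
until some floating variable reaches 0 or 1. We repeat this until no
floating variables remain.

The left side of a constraint is unchanged as long as the constraint is
heavy. From the first moment at which it is not heavy, each variable that
is still floating changes by less than 1 in total. So the left side ends up
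at most $an_a+12q$, and we divide by $a$.
\end{proof}

\subsection{The cost of the schedule}

We prove part (a). If the algorithm halts in step 1, it sends at least
$\SENT(T)$ at cost at most $T+4|E|\leq T+4\sqrt T$.

Otherwise, the chosen patterns have total value at least $\SENT(T)$ by
Lemmas~\ref{lem:lp} and~\ref{lem:round}. Large items of the same edge are
parallel, so they never share a round. Each edge therefore sends at least
the total value of its items. By K\H{o}nig's theorem, step 5 creates at
most $n_a+12q/a$ rounds of length $a$. Using (\ref{eq:sum}) and
(\ref{eq:budget}), the cost is at most
\[
\sum_a(1+a)\Bigl(n_a+\frac{12q}a\Bigr)\leq T+\frac{4T}q+36q^2(\log q+1).
\]
Since $q=\Theta((T/\log T)^{1/3})$, the last two terms are
$O(T^{2/3}\log^{1/3}T)$.

\subsection{Makespan and throughput}

For part (b), we may assume that there is at least one edge, so that
$\OPT>1$. By (\ref{eq:lb}) and Lemma~\ref{lem:bvn}, we have
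$W\leq\OPT\leq W+4|E|$. We run the algorithm for each integer $T\geq2$ from
$\lceil W\rceil$ to $\lceil W\rceil+4|E|$ and return the cheapest complete
schedule that is found. One of these values is $T=\lceil\OPT\rceil$. For
this value $\SENT(T)=\sum_ew_e$, so the schedule from part (a) is complete
and has the claimed cost.

For part (c), let $T'$ be the cost of the schedule from part (a). We may
assume $T'>T$. Distribute the amount sent by each edge over its rounds,
giving at most $\alpha_i$ to round $i$. Let $m_i$ be the total amount given
to round $i$, and call $m_i/(1+\alpha_i)$ its \emph{density}. We run the
rounds in order of nonincreasing density and stop at time $T$.

Suppose that round $i$ is interrupted after time $\tau$, including its
setup. If $\tau\leq1$, we drop it. Otherwise it still accounts for at least
$m_i(\tau-1)/\alpha_i$, which is at least $\tau-1$ times its density. In
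both cases, the amount sent is at least the integral of the density over
the first $T-1$ time units. Since the density is nonincreasing, this is at
least
\[
\frac{T-1}{T'}\sum_im_i\geq
\bigl(1-O((\log T/T)^{1/3})\bigr)\,\SENT(T).
\]
All parts of Theorem~\ref{th:main} are now proved.

\section{Conclusions}

We showed that preemptive bipartite scheduling has asymptotic approximation
ratio 1. Assuming P$\neq$NP, the best additive error for a general delay
$\delta$ is $\delta^{1/3}\OPT^{2/3}$, up to a factor of order
$\log^{1/3}(\OPT/\delta)$. We do not know whether this factor is needed.
For the throughput problem, we showed that $1-1/e$ can be exceeded for
every $T$ and that the ratio can be made to tend to 1. Our lower bound
concerns the makespan only, so it is open whether the loss in throughput
can decrease faster than $T^{-1/3}$. We have also not determined the best
absolute ratio for either problem. By Theorem~\ref{th:main}, that question
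only concerns inputs in which the optimal schedule lasts for a bounded
number of setup times.

\end{document}
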